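\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZB}{\mathbb{Z}_B}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Quantum decay of an open chaotic network at the break time:\\
summing all trajectory pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the survival probability of an explicit quantum graph, the
Fourier network with $B$ bonds of which a finite fraction absorb, at the break
time $t\sim\sqrt B$. All pairs of trajectories are taken into account and the
error is bounded rigorously. Up to a small constant times $\sqrt B$, the ratio
of quantum to classical survival probability is
$\exp(\kappa_0t^2/2)\,F_\beta(\kappa_1t^2/2)$, with explicit $\kappa_0$,
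$\kappa_1$ and $F_\beta$. The first factor is absent from random-matrix theory.
It yields a correction quadratic in time even when time-reversal symmetry is
broken. At large multiples of $\sqrt B$, comb-shaped states make the decay rate
arbitrarily small, and the random-matrix law fails by an exponential factor.
\end{abstract}

The lifetime of an excitation is one of the most direct probes of the dynamics
inside an open system, be it a highly excited molecule, a quantum dot or an
optical billiard for atoms. If the classical motion is chaotic, the classical
survival probability $P_\cl(t)$ is an exponential with a life time $t_\cl$. Its
quantum counterpart $P(t)$ leaves this exponential at a break time
$t^*\sim\sqrt L\,t_\cl$, where $L$ counts the decay channels. This was found
numerically \cite{CMS} and explained by random-matrix theory (RMT), which also
predicts the shape of the deviation \cite{Fra,SS}.

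Puhlmann, Schanz, Kottos and Geisel \cite{PSKG} traced the deviation to pairs
of correlated trajectories \cite{SR}. For a network with $B\to\infty$ bonds and
fixed $L$ they obtained the relative corrections $L\tau^2/2$ and
$L^2\tau^4/24$, $\tau=t/B$, with and without time-reversal symmetry (TRS). They
expected the higher orders to follow RMT too. The calculation was later extended
to Hamiltonian systems and to the eighth order in time \cite{WGGR,GWKR}, and
scattering on graphs was treated by supersymmetry \cite{PW}. These derivations
are formal, in that selected pairs or modes are kept and the others are not
bounded. Recent rigorous estimates of orbit sums \cite{MO} concern closed random
graphs at times below the cube root of their size. We know of no proof that the
trajectory sum gives a correction of order one for an explicit system with a
macroscopic opening, which is the situation simulated in \cite{CMS}.

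In this letter we give such a proof for the two networks of \cite{PSKG}. For
$L\le B/2$ and times up to a small constant times $\sqrt B$, we sum all
trajectory pairs with an error that vanishes as a power of $B$. The result is
Eq.~(\ref{main}) below. For $L\propto B$ this range reaches the break time.
Besides the known pairs, a second family contributes at leading order. Its two
trajectories merely exchange two single bonds, and it produces a factor that RMT
does not contain. We then prove, in Eq.~(\ref{slow}), that the restriction to
$t=O(\sqrt B)$ is not an artefact: a constant factor later the classical decay
rate itself is lost.

Our method uses the arithmetic of the Fourier matrix, and it does not reach the
break time of a weak opening, $L\ll B$. Index sums of the Fourier matrix of
fixed order were bounded in \cite{VB}, and the strategy of balancing the number
of permutations against the smallness of their amplitudes is known from quantum
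diffusion \cite{ESY}. What is needed here is an estimate that remains effective
when the permutation scrambles the whole trajectory. We obtain it by counting
permutations according to the rank of a quadratic form.

The bonds of the network are labelled by $\ZB=\{1,\dots,B\}$, and
$\omega=\e^{2\pi\ii/B}$. One time step is $U=SD$ \cite{KS}, where $D$ is diagonal
and holds the propagation phases. The bond lengths are rationally independent,
so the energy average $\langle\cdot\rangle$ is an average over independent
uniform phases. As in \cite{PSKG,Tan}, we take
\begin{equation}\label{model}
S_{mn}=B^{-1/2}\omega^{\gamma(m)n},\qquad
\gamma(m)=\begin{cases}m&(\beta=1,\ \text{TRS}),\\
m-(-1)^m&(\beta=2,\ \text{no TRS}).\end{cases}
\end{equation}
Let $\Pi$ project on $\G=\{1,\dots,G\}$, where $G=B-L\ge B/2$. For $\beta=2$
both $B$ and $G$ are even. With $\tilde U=\Pi U\Pi$,
\begin{equation}
P(t)=G^{-1}\big\langle\tr\tilde U^t\tilde U^{\dagger t}\big\rangle,\qquad
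P_\cl(t)=(G/B)^t .
\end{equation}
Below, $C$ and $c$ are positive absolute constants that may change from line to
line, and $B$ is large. Until Eq.~(\ref{main}) we assume
$\xi:=(t+1)/\sqrt B\le\xi_0$, with a small constant $\xi_0<1$ to be chosen.

A step from $a$ to $b$ carries the phase
$\chi(a,b)=\sqrt B\,S_{ba}=\omega^{ab}g(a,b)$, where $g=1$ for $\beta=1$ and
$g=\omega^{-(-1)^ba}$ for $\beta=2$. A trajectory $x=(x_0,\dots,x_t)$ carries
the product $\chi(x)$ of these phases. Two trajectories with common end points
survive the average exactly if they visit each bond $a$ the same number $m_a$ of
times between the end points. Writing $m!=\prod_am_a!$, we thus have
\begin{equation}\label{Z}
\frac{P(t)}{P_\cl(t)}=Z[1/m!],\qquad
Z[f]=\sum_\pi\E\big[f(x)\,\chi(x)\,\overline{\chi(x\circ\pi)}\big].
\end{equation}
Here $\pi$ runs over the permutations of the times $0,\dots,t$ that fix $0$ and
$t$, and under $\E$ the $x_k$ are independent and uniform on $\G$. Suppose $f$
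is symmetric in $x_1,\dots,x_{t-1}$. Then the trajectories with given end points
and given $m$ contribute a positive multiple of $f\,|\sum\chi(x)|^2$. Hence
\emph{$Z$ is positive on symmetric functions}, and inequalities between such
functions may be inserted into $Z$.

We use this first for the repeated visits. Let $X$ and $Y$ be the numbers of
pairs and of triples of times in $\{1,\dots,t-1\}$ at which $x$ takes equal
values. If $Y=0$ then $1/m!=2^{-X}$. Taylor's formula for $(1-s)^X$ at $s=1/2$
therefore gives
\begin{equation}\label{bonf}
\Big|\frac1{m!}-\sum_{k<K}\Big(-\frac12\Big)^k\binom Xk\Big|
\le Y+2^{-K}\binom XK .
\end{equation}
Both $\binom Xk$ and $Y$ are sums of indicators $1_\Omega$, where $\Omega$ is a
set of pairs of times and $1_\Omega$ requires $x_u=x_v$ for each
$\{u,v\}\in\Omega$. We call $(\pi,\Omega)$ a diagram, with amplitude
$\Phi=\E[1_\Omega\,\chi(x)\overline{\chi(x\circ\pi)}]$. The times occurring in
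$\Omega$ are called marked.

To describe a diagram, regard $0,1,\dots,t$ and $\pi(0),\pi(1),\dots,\pi(t)$ as
two paths $p$ and $q$ on the set of times. Delete their common edges, and give
the remaining edges of $p$ and $q$ the signs $+$ and $-$. The times that still
have an edge are called active, and they form a signed graph $H$. Each active
time has either one edge of each sign (a \emph{port}) or two of each sign (an
\emph{inner vertex}). The positive edges form $j$ runs of consecutive times,
whose ends are the $2j$ ports. Up to factors $g$ and $\bar g$, the phase of the
pair is $\omega^{Q}$, where $Q=\sum\pm x_ux_v$ is summed over the edges of $H$.

Two kinds of components of $H$ will be called elementary. In a \emph{crossing},
edges $ab$ and $cd$ of $p$ are replaced by $ad$ and $cb$. In a \emph{swap}, the
stretches $vav'$ and $ucu'$ of $p$ are replaced by $vcv'$ and $uau'$. Their
phases are
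\begin{equation}\label{elem}
Q=(x_a-x_c)(x_b-x_d),\qquad Q=(x_a-x_c)(x_v+x_{v'}-x_u-x_{u'}).
\end{equation}
The pairs $\{a,c\}$ and $\{b,d\}$ of a crossing and the pair $\{a,c\}$ of a swap
are called twins. Let $n'$ be the number of vertices in non-elementary
components. A diagram is \emph{leading} if $n'=0$ and $\Omega$ consists of
disjoint pairs, each made of two inactive times or of twins, with at most one
pair in any component.

The \emph{skeleton} of a diagram consists of its active times, its marked times
and the times $0,t$. Let it have $n$ points, $\mu$ of them marked and inactive,
and put $J=j+\mu$. The other times lie in at most $J+1$ segments of common edges,
which join skeleton points. Contracting each segment to one edge leaves a
permutation $\hat\pi$ of the $n$ points. The signed adjacency matrix $M$ of $H$
is the difference of the adjacency matrices of the two contracted paths. A
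diagram is fixed by $\hat\pi$, by $\Omega$ and by the lengths of its segments.
For $s\ge1$ segments the number of choices of these lengths is at most
\begin{equation}\label{lengths}
\frac{t^{s-1}}{(s-1)!}\le\e^n\Big(\frac{t+1}n\Big)^J ,
\end{equation}
and the right side is also an upper bound when $s=0$.

The constraints can be included in the quadratic form. In each connected block
of the graph $\Omega$ choose a root, active if possible. For each other time $u$
of the block, write the condition $x_u=x_{\rm root}$ as the mean of
$\omega^{y(x_u-x_{\rm root})}$ over a new variable $y\in\ZB$. This enlarges $M$
to a symmetric matrix $\tilde M$. Let $I$ and $\tilde I\ge I$ be the sizes of the
images of $M$ and $\tilde M$ modulo $B$. Let $r$ be the least rank of $\tilde M$
modulo a prime divisor of $B$. By the Smith normal form, $\tilde I\ge B^r$. We
call $\Delta=r-J$ the excess. The summation rests on three estimates, for the
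excess, for the number of permutations and for a single amplitude.

The first estimate is
\begin{equation}\label{rank}
r\ge\frac{n-2}4,\qquad\Delta\ge\frac{n'}{64},\qquad
\Delta\ge1\ \text{unless the diagram is leading.}
\end{equation}
To prove it we work over an arbitrary field, and let $M$ and $j$ refer for the
moment to one component of $H$. No row vanishes, and a column has at most four
non-zero entries. Since a basis of columns must reach every row, $\rank M$ is at
least a quarter of the number of vertices. For an elementary component,
$\rank M=j=2$.

Now take a non-elementary component. The row of a port has the form
$\mathbf e_a-\mathbf e_b$. We regard it as an edge $ab$ of a multigraph $\Gamma$
on the same vertices. The degree of a vertex in $\Gamma$ is the number of ports
adjacent to it in $H$. Let $M'$ consist of the rows of the ports, and $M''$ of
their rows and columns. Frobenius' rank inequality and the symmetry of $M$ give
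\[
\rank M\ge2\rank M'-\rank M''.
\]
Here $M'$ is the incidence matrix of $\Gamma$, and $M''$ is the same matrix with
the inner vertices deleted. Consider a component of $\Gamma$ with $n_1$ ports,
$n_2$ inner vertices and $e\le n_1+2n_2$ edges. It contributes $\varrho=n_1-1$ to
the right side if $n_2=0$, and $\varrho=n_1+2n_2-2$ otherwise. The numbers $e$
add up to $2j$, so we compare $\varrho$ with $e/2$. As $\varrho\ge e-2$, only
$\varrho\le2$ needs inspection. One finds $\varrho\ge e/2$, with equality for
$e>0$ only when
\[
(n_1,n_2,e)=(2,0,2),\quad(0,2,4),\quad(1,1,2),\quad(2,1,4).
\]
In all other cases with $e>0$, we have
$\varrho-e/2\ge\max(1/2,\,e/2-2)\ge e/10$. Let $E$ be the total number of edges
in these other components.

The first two equality cases would make our component of $H$ a crossing or a
swap, so they do not occur. In the last two, every port has degree two in
$\Gamma$, and every edge joins a port to an inner vertex. Such an edge is the row
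of a port with exactly one neighbouring port. That port has degree one in
$\Gamma$, so it belongs to one of the other components, and there are at most
$2E$ such ports. Hence $2j\le3E$ and $\rank M\ge j+E/10\ge16j/15$. It follows
that $\rank M-j\ge(\rank M)/16$, which is at least $1/64$ of the number of
vertices.

It remains to include $\Omega$. An inactive marked time $u$ that is not a root
occurs only in its own constraint. Removing $x_u$ and the corresponding $y$
lowers the rank by exactly two. There are at least $\mu/2$ such times, with
equality only if the inactive marked times form blocks of size two among
themselves. Thus $\rank\tilde M\ge\rank M+\mu$, which gives the first two claims
of (\ref{rank}). The remaining constraints raise the rank further unless each
$\mathbf e_u-\mathbf e_{\rm root}$ lies in the row space of $M$. If $n'=0$, this
means by (\ref{elem}) that $u$ and the root are twins. A crossing with both twin
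pairs constrained has rank four. So $\Delta=0$ forces the diagram to be leading.

The second estimate concerns the sum over all permutations of $n\le\sqrt B$
points with fixed ends:
\begin{equation}\label{count}
\sum_{\hat\pi}I^{-\theta}\le6^n,\qquad\theta=\frac{\ln n}{\ln B}\le\frac12 .
\end{equation}
Cut the circle $\ZB$ into $n$ bins of length $B/n$. The pattern of a vector
$h\in\ZB^n$ is the list of the bins of its entries. We count in two ways the
pairs consisting of $\hat\pi$ and the pattern of a solution of $Mh=0$.

Fix $\hat\pi$ and choose the entries of a solution one after another. The
admissible values of the $v$th entry form a coset of a subgroup of order $d_v$,
where $\prod_vd_v=B^n/I$. This coset is equally spaced, so it meets
$\min(d_v,n)\ge d_v^\theta$ bins. Hence there are at least $n^nI^{-\theta}$
patterns.

Conversely, fix a pattern and reconstruct the contracted path $q$ from its start.
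At an intermediate point $v$, the equation $(Mh)_v=0$ reads
\[
h_{\rm next}=h_{v-1}+h_{v+1}-h_{\rm previous},
\]
and at the start it reads $h_{\rm next}=h_1$. This leaves at most three bins for
the next point. If the bins contain $\nu_1,\dots,\nu_n$ points, at most
$3^n\prod_i\nu_i!$ paths are therefore possible. The sum of $\prod_i\nu_i!$ over
all patterns is $n(n+1)\cdots(2n-1)\le(2n)^n$. Comparing the two counts proves
(\ref{count}).

For the third estimate, give each $x_k$ an arbitrary density $f_k\ge0$, not
necessarily normalized, with respect to the uniform distribution on $\ZB$. The
norms $\|f\|_1$ and $\|f\|_2$ refer to this distribution, and $\|f\|_A$ is the
sum of the moduli of the Fourier coefficients. Then
\begin{equation}\label{amp}
|\Phi|\le C^n\,\tilde I^{-1/2}\prod_{k=0}^t\|f_k\| .
\end{equation}
The norm is $\|\cdot\|_1$ outside the skeleton. It is $\|\cdot\|_2$ at inactive
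end points and in elementary components without marks. It is $\|\cdot\|_A$ at
all other points.

To see this, integrate first over the interior of each segment. If $q$ traverses
the segment forwards, the phases cancel. If it does so backwards, each edge
carries $\mathcal C(a,b)=g(a,b)\overline{g(b,a)}$. We have $\|g\|_A\le2$ and
$\|\mathcal C\|_A\le4$. Expanding the first and the last factor $\mathcal C$ in
characters shows that the segment leaves a function of its two ends with
$A$-norm at most $16\prod\|f_k\|_1$. Now expand these functions, and the factors
$g,\bar g$ on the edges of $H$, in characters. This costs $C^n$, and the
remaining integral factorizes over the diagonal blocks of $\tilde M$.

An unmarked elementary block has image size $B^2$. Sum over $x_a-x_c$ last in
(\ref{elem}). The inequalities of Cauchy--Schwarz and Parseval then bound its
integral by $B^{-1}\prod\|f_k\|_2$. In the other blocks we expand the $f_k$ in
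characters as well. What remains is a complete Gauss sum. By shifting the
variables, its squared modulus is at most the probability that a uniform vector
lies in the kernel of the block, which is the inverse of its image size. This
proves (\ref{amp}).

The sharp edges of the opening prevent us from using (\ref{amp}) directly, since
$\|1_\G\|_A$ is of order $\ln B$. We therefore resolve the edges into layers. Put
$\delta(a)=\min(a,G+1-a)$ on $\G$ and $\delta=0$ elsewhere. Choose $\ell_*$ with
$B/16\le2^{\ell_*}<B/8$, and define for $0\le\ell\le\ell_*$
\[
s_\ell=2^{\ell_*-\ell},\qquad T_\ell=\min(1,\delta/s_\ell),\qquad
w_0=T_0,\qquad w_\ell=T_\ell-T_{\ell-1}.
\]
The $w_\ell$ are non-negative and add up to $1_\G$. Each is bounded by one, is
supported on $O(s_\ell)$ bonds and has increments $O(1/s_\ell)$. Any such
function satisfies $\|w\|_2^2\le Cs_\ell/B$ and
$\sum_kk^2|\hat w(k)|^2\le CB/s_\ell$. Applying Cauchy--Schwarz separately below
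and above $|k|=B/s_\ell$ gives
\begin{equation}\label{layers}
\|w_\ell\|_A\le C,\qquad\sum_\ell\|w_\ell\|_2\le C .
\end{equation}
Give each time $k$ independently a label $\ell_k$, equal to $\ell$ with
probability $w_\ell(x_k)$. Let $N_i$ be the number of labels $\ge i$. We call a
labelled trajectory \emph{regular} if
\[
N_i\le c_i:=C_1(t+1)2^{-i}+B^{1/4}\qquad(1\le i\le\ell_*),
\]
where the constant $C_1\ge2$ is fixed below. Regularity is a symmetric condition.

Consider more generally any family of at most $\ell_*+1$ non-negative weights
obeying (\ref{layers}), of total mass $W\ge G$, normalized by $W$. Restrict the
labels by any condition that implies $N_i\le2c_i$ for all $i\ge1$. Put
$\eta=n/\sqrt B\le\xi$ and $\Lambda=\ln(\e/\eta)$. We claim that summing
(\ref{amp}) over the labels gives, for $|\Omega|\le K$,
\begin{equation}\label{amp2}
|\Phi|\le C^n(\ln B)^{12K}\Lambda^{n'}\,\tilde I^{-1/2}.
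\end{equation}
Indeed, the label sum gives $1$ at each point with the norm $\|\cdot\|_1$, and at
most $C$ at each point with $\|\cdot\|_2$. At most $12K$ points are inactive
marks or lie in marked elementary components, and each gives $C\ln B$. It remains
to count the labels of the $n'$ other points. If $n\le B^{1/3}$, each has at most
$C\ln B\le C\Lambda$ labels, and no restriction is needed. If $n>B^{1/3}$, let
$i_0=\lceil\log_2(1/\eta)\rceil$. Then
\[
\sum_k(\ell_k-i_0)_+=\sum_{i>i_0}N_i\le Cn+CB^{1/4}\ln B\le Cn .
\]
So there are at most $(i_0+1)^{n'}2^{Cn}$ choices, which proves (\ref{amp2}).

We can now sum over all diagrams with a skeleton of $n$ points. Write
$\tilde I^{-1/2}\le I^{-\theta}\eta^r$. Multiplied by (\ref{lengths}), the factor
$\eta^r$ becomes $\e^n\xi^J\eta^\Delta$. By (\ref{rank}) and the boundedness of
$\Lambda^{64}\eta^{1/3}$,
\[
\xi^J\eta^\Delta\Lambda^{n'}\le C^n\xi^{J+\Delta/3}\eta^{\Delta/3}
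\le C^n\xi^{(n-2)/12}\eta^{\Delta/3}.
\]
There are at most $n^{2K}$ sets $\Omega$, and (\ref{count}) controls the sum over
$\hat\pi$. If $\xi_0$ is small enough, independently of $K$, we obtain
\begin{equation}\label{sum}
\sum_{\text{skeleton size }n}|\Phi|\le C\,2^{-n}(n\ln B)^{12K}.
\end{equation}
The diagrams with $\Delta\ge1$ obey the same bound with an extra factor
$(n/\sqrt B)^{1/3}$.

Positivity allows us to discard the irregular trajectories. Let $i$ be the first
index with $N_i>c_i$. The indicator of this event is at most $2^{N_i-c_i}$ times
the indicator of the conditions with smaller index. Merge all labels $\ge i$ into
the label $i$. The factor $2^{N_i}$ doubles its weight $1_\G-T_{i-1}$. By
positivity we may enlarge the doubled weight to a piecewise linear function of
height two, supported on $O(s_i)$ bonds, with increments $O(1/s_i)$. The new
family obeys (\ref{layers}) and has mass $W\le G(1+C_22^{-i})$, where $C_2$ is
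absolute. The remaining conditions imply $N_i\le2c_i$, because
$N_i\le N_{i-1}$, or $N_1\le t+1$ if $i=1$. So (\ref{sum}) applies with $K=0$,
and the event contributes at most $C2^{-c_i}(W/G)^{t+1}$. Choosing
$C_1\ge C_2/\ln2$, we find
\begin{equation}\label{irreg}
Z[1_{\rm irregular}]\le C\,2^{-B^{1/4}}\ln B .
\end{equation}
The same bound holds for $\E[1_{\rm irregular}]$, by keeping only $\pi={\rm id}$
in this argument.

Take $K=\lfloor\ln B/(400\ln\ln B)\rfloor$. By (\ref{irreg}) we may insert
$1_{\rm regular}$ into (\ref{Z}) and then use (\ref{bonf}). By (\ref{sum}), the
diagrams with $n>\ln^2B$ contribute less than any power of $1/B$. The number of
the other diagrams is at most $\exp(C\ln^3B)$, so in them the regularity
condition can be dropped again. Those that are not leading, among them all that
come from $Y$, add up to at most $C(\ln B)^{36K+1}B^{-1/6}\le CB^{-c}$.

For $\beta=2$ we can also discard the diagrams with a backward segment. As an
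operator on $L^2(\G)$ with the uniform distribution, $\mathcal C$ satisfies
\[
\|\mathcal C\|^4\le\tr(\mathcal C\mathcal C^\dagger)^2
=\E\,{\rm Re}\big[\mathcal C(a,b)\overline{\mathcal C(c,b)}\,
\mathcal C(c,d)\overline{\mathcal C(a,d)}\big].
\]
Suppose that $a,c$ have equal parity, that $b,d$ have opposite parity and that
$B/8\le a-c\le B/4$. Then the bracket is $\omega^{\pm2(a-c)}$, whose real part is
not positive. This event has probability bounded away from zero, so
$\|\mathcal C\|$ is bounded away from one. In the proof of (\ref{amp}), a
backward segment is thus damped exponentially in its length. The sum over that
length converges, and $J$ in (\ref{lengths}) is replaced by $J-1$. This raises
the excess by one, and the contribution is again $O(B^{-c})$.

Only the leading diagrams remain, and their amplitudes factorize. Define
$\varphi(k)=G^{-1}\sum_{b\in\G}\omega^{kb}$ and
\begin{equation}\label{kappa}
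\kappa_1=\frac1{G^2}\sum_{a\ne c}|\varphi(a-c)|^2,\qquad
\kappa_0=\frac1{G^2}\sum_{a\ne c}|\varphi(a-c)|^2\,
|\varphi(\gamma(a)-\gamma(c))|^2,
\end{equation}
where $a,c\in\G$. By Parseval's identity both are $O(1/B)$. Since $\gamma$ maps
$\G$ onto itself,
\[
\E_b\,\chi(a,b)\overline{\chi(c,b)}=\varphi(a-c),\qquad
\E_v\,\chi(v,a)\overline{\chi(v,c)}=\varphi(\gamma(a)-\gamma(c)).
\]
Hence an unmarked crossing has the value $\kappa_1+1/G$, and an unmarked swap the
value $\kappa_0+1/G$. Marking twins makes the phase equal to one and gives $1/G$.
A pair of inactive marks gives $1/G$ too. Attach a factor $z$ to each pair in
$\Omega$. The total weights of a crossing, a swap and an inactive pair are then
\[
\kappa_1+\frac{1+2z}G,\qquad\kappa_0+\frac{1+z}G,\qquad\frac zG .
\]

Each of these objects is placed by choosing two positions along $p$. Swaps and
inactive pairs impose no condition on their order. The crossings must be such
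that $q$ is a single path. Let $a_k$ be the number of ways to pair $2k$ ordered
cuts of a line and to reconnect each pair so that a single path results. For
$\beta=2$ the reconnection must preserve the direction of motion, while for
$\beta=1$ both reconnections are allowed. Equivalently, $a_k$ counts rooted maps
with $k$ edges, one vertex and one face, on orientable surfaces for $\beta=2$ and
on all surfaces for $\beta=1$. For $\beta=2$ one has $a_k=(2k-1)!!/(k+1)$ for even
$k$ and $a_k=0$ for odd $k$ \cite{HZ}. For $\beta=1$ the sequence starts with
$1,1,5,41,509$ \cite{GJ}. These structure counts are familiar from the formal
theory \cite{GWKR}. We set
\begin{equation}\label{F}
\begin{gathered}
F_\beta(y)=\sum_{k\ge0}\frac{a_k\,(2y)^k}{(2k)!},\\
F_1(y)=1+y+\tfrac56y^2+\tfrac{41}{90}y^3+\cdots,\qquad
F_2(y)=\frac{\sinh y}y .
\end{gathered}
\end{equation}
The series is entire, because $a_k\le2^k(2k-1)!!$.

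With $k_1$ crossings, $k_2$ swaps and $k_3$ inactive pairs, and
$k=k_1+k_2+k_3$, the number of leading diagrams is
\[
\frac{(t^2/2)^k}{k_1!\,k_2!\,k_3!}
\left[\frac{a_{k_1}}{(2k_1-1)!!}+O\Big(\frac{2^{k_1}k^2}t\Big)\right].
\]
The error covers all choices in which two positions, or a position and an end
point, are within three steps of each other. Its sum over all $k_i$, with the
weights above and $|z|\le1$, is $O(t/B)$. The terms with $n>\ln^2B$ may be
restored, since they are factorially small. The leading diagrams with
$|\Omega|=k$ are therefore summed by the coefficient of $z^k$ in
\[
\exp\Big[\Big(\kappa_0+\frac{1+2z}G\Big)\frac{t^2}2\Big]\,
F_\beta\Big[\Big(\kappa_1+\frac{1+2z}G\Big)\frac{t^2}2\Big].
\]
This coefficient is at most $C^{k+1}/k!$. The remainder in (\ref{bonf}) and the
tail $k\ge K$ are thus $O(C^K/K!)=O(B^{-c})$, and we may put $z=-1/2$. We have
proved the following. \emph{There is a constant $\xi_0>0$ such that, for both
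networks and uniformly in $L\le B/2$ and $t+1\le\xi_0\sqrt B$,}
\begin{equation}\label{main}
\frac{P(t)}{P_\cl(t)}
=\exp\Big(\frac{\kappa_0t^2}2\Big)\,F_\beta\Big(\frac{\kappa_1t^2}2\Big)
+O(B^{-c}).
\end{equation}

The constants are easily evaluated when $L/B\to\alpha\in(0,1/2]$. For
$|k|\le B/2$, the number of pairs in $\G$ with difference $k$ modulo $B$ is
$G-O(|k|)$. Moreover $|\varphi(k)|\le C/|k|$, and
$|\varphi(k)|^2\to\sigma_k=[\sin(\pi k\alpha)/(\pi k(1-\alpha))]^2$. Dominated
convergence and Parseval's identity give
\begin{equation}\label{limits}
B\kappa_1\to\frac\alpha{(1-\alpha)^2},\qquad
B\kappa_0\to\begin{cases}
\dfrac{\alpha^3(2/3-\alpha)}{(1-\alpha)^5}&(\beta=1),\\[3mm]
\dfrac1{1-\alpha}\Big[\displaystyle\sum_{k\ne0\ \rm even}\sigma_k^2
+\sum_{k\ \rm odd}\sigma_k\sigma_{k+2}\Big]&(\beta=2).
\end{cases}
\end{equation}
All these limits are positive. For example, the half-open network without TRS
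has
\begin{equation}\label{half}
\frac{P(t)}{P_\cl(t)}\to\e^{2\xi^2/\pi^2}\,\frac{\sinh\xi^2}{\xi^2}.
\end{equation}
For a smaller opening, $\kappa_0\le L^3/G^4$ becomes negligible. If $L/B$ tends
to zero slowly at fixed $\xi$, the leading terms of (\ref{main}) are the
corrections $L\tau^2/2$ and $L^2\tau^4/24$ of \cite{PSKG}.

To compare with RMT at finite $\alpha$, replace $U$ by a Haar unitary matrix.
The expansion of a power sum in hook Schur functions $s_\lambda$ and the
orthogonality relations give \cite{Mac}
\[
\big\langle\tr(AU)^t\;\overline{\tr(A'U)^t}\big\rangle
=\sum_{\lambda\ \rm hook}\frac{s_\lambda(AA'^\dagger)}{s_\lambda(1^B)}.
\]
Apply $\sum_{a,b\in\G}\partial_{A_{ab}}\partial_{\bar A'_{ab}}$ at $A=A'=\Pi$.
The left side becomes $t^2GP(t)$. On the right, the hook with $l+1$ rows acquires
its Casimir eigenvalue $t(G+t-1-2l)$. The hook-content formula then yields, for
$t\le G$, a discrete form of the result of \cite{SS},
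\begin{equation}\label{cue}
P_{\rm RMT}(t)=\frac1{Gt}\sum_{l=0}^{t-1}(G+t-1-2l)
\prod_{i=-l}^{t-1-l}\frac{G+i}{B+i}.
\end{equation}
For $t=O(\sqrt B)$ this gives $P_{\rm RMT}/P_\cl=F_2(Lt^2/2BG)+o(1)$, so that
Eq.~(\ref{main}) differs from RMT in two ways. The argument of $F_2$ is larger by
the factor $B/G$. Such a rescaling is expected when some states escape directly
\cite{GMS}. But no rescaling can produce the exponential, whose term
$\kappa_0t^2/2$ is present without TRS. It comes from the swaps, and it is large
enough because $\varphi(a-c)$ is of order one for neighbouring bonds.

We finally show that the decay changes character on the same time scale.
\emph{For every $\varepsilon>0$ there is $\xi_1$ such that, for both networks,
all sufficiently large $B$ and all $L\le B/2$,}
\begin{equation}\label{slow}
P(t)\ge\e^{-\varepsilon t}\qquad\text{for all }t\ge\xi_1\sqrt B .
\end{equation}
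As in disordered conductors \cite{MK}, rare long-lived states are responsible.
Here they are Gaussian-weighted Dirac combs, which the Fourier transform maps
onto themselves \cite{DS,GKP}.

Fix a large number $A$. Let $\psi(s)=\e^{-\pi s^2}$ for $|s|\le A$ and
$\psi(s)=0$ otherwise, and let $\hat\psi$ be its Fourier transform on the line.
The omitted tails have mass at most $\e^{-\pi A^2}/(\pi A)$, so
\begin{equation}\label{psi}
\hat\psi(s)\ge\Big(1-\frac1{\pi A}\Big)\psi(s)\qquad(|s|\le A).
\end{equation}
Choose a large constant $R\ge10A$. For integers $m=k\sqrt B+s$, with $k$ an
integer and $|s|\le AR$, put $u_0(m)=\psi(s/R)\,\psi(kR/\sqrt B)$. Put $u_0=0$
elsewhere. The support has at most $5A^2\sqrt B$ points and lies in $|m|<B/5$.

Let $m'=k'\sqrt B+s'$ be a point of the support or a neighbour of one. Then
\[
\frac{mm'}B=kk'+\frac{ks'}{\sqrt B}+\frac{sm'}B .
\]
In the discrete Fourier transform of $u_0$, sum first over $s$ and then over $k$.
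Each is a Riemann sum for a function of total variation $O_A(1)$. Hence
\[
B^{-1/2}\sum_m\omega^{mm'}u_0(m)
=\hat\psi(s'/R)\,\hat\psi(k'R/\sqrt B)+O_A(1/R)+o(1)
\]
as $B\to\infty$. On its support, $u_0\ge\e^{-2\pi A^2}$. Let $\rho=1-1/A$. By
(\ref{psi}), if $R$ is large enough, the modulus of the transform at $m$ and at
$m\pm1$ exceeds $\rho u_0(m)$ for every $m$ in the support.

Now set $u(m)=\omega^{-m_0m}u_0(m-m_0)$ with $m_0=\lfloor G/2\rfloor$. Its
support $\mathcal D$ lies in $\G$, and $|Su|\ge\rho|u|$ on $\mathcal D$ for both
matrices (\ref{model}). Define a diagonal matrix $D_0$ with entries
$\rho u(m)/(Su)(m)$ on $\mathcal D$ and zero elsewhere. Its entries have modulus
at most one, and $D_0Su=\rho u$. Therefore $\Pi SD_0\Pi$ has the eigenvalue
$\rho$, with eigenvector $\Pi Su$.

The entries of $\tilde U^t$ are homogeneous polynomials of degree $t$ in the
phases, and $GP(t)$ is the sum of the squared moduli of all their coefficients.
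At most $\binom{t+N}N$ monomials are non-zero at $D_0$, where $N=|\mathcal D|$.
By Cauchy--Schwarz,
\[
\rho^{2t}\le\big\|(\Pi SD_0\Pi)^t\big\|_{\rm HS}^2\le\binom{t+N}N\,G\,P(t).
\]
The binomial is at most $[\e(1+t/N)]^N$, and $N\le5A^2\sqrt B$. Choosing first
$A$ and then $\xi_1$ large proves (\ref{slow}). In contrast, Eq.~(\ref{cue})
gives $\ln(P_{\rm RMT}/P_\cl)=O(t^2/B)$ for $t\le B/4$, so RMT keeps the
classical rate as long as $t\ll B$. For $L\propto B$ and
$\xi_1\sqrt B\le t\ll B$, with $\xi_1$ large, it underestimates the survival
probability by a factor that is exponential in $t$.

In conclusion, we have summed all trajectory pairs for an explicit open network,
up to times at which interference changes the survival probability by a finite
amount. This also fixes the break time. For $L/B\to\alpha>0$, the right side of
(\ref{main}) tends to a strictly increasing function of $t/\sqrt B$. For every
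sufficiently small $\varepsilon>0$, the first time at which $P/P_\cl$ reaches
$1+\varepsilon$ is therefore asymptotic to a constant times $\sqrt B$. This
proves the scaling $t^*\sim\sqrt L\,t_\cl$ of \cite{CMS} for these networks. To
leading order in $\varepsilon$, one has
$t^{*2}=2\varepsilon/(\kappa_0+\kappa_1)$ with TRS and
$t^{*2}=2\varepsilon/\kappa_0$ without. Our constant $\xi_0$ is small and far
from optimal. Where between $\xi_0\sqrt B$ and $\xi_1\sqrt B$ the combs take over
from Eq.~(\ref{main}) remains open.

\end{document}
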